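# Exact relations between resonance hysteresis and static hysteresis in exchange-biased F/AF bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex permeability of a uniform ferromagnetic layer coupled to independent antiferromagnetic grains is studied as a function of the magnetization history. Sharp inequalities are derived between the hysteresis of the resonance and that of the static torque, for any distribution of grain sizes, axes and switching thresholds. In the limits of weak and strong interface coupling they become an identity, which gives the resonance frequency from static data, and conversely, with no fitted field. For partial-wall grains of unknown couplings, we show that the resonance still determines the static response and bounds the rotational loss on both sides.

## I. INTRODUCTION

Seventy years after the discovery of exchange bias [1], static and microwave measurements on the same ferromagnet/antiferromagnet (F/AF) bilayer are still described with separate parameters. Spenato, Ben Youssef and Le Gall [2] reproduced the permeability spectrum of NiFe/MnNi with the Landau-Lifshitz (LL) equation, but had to fit an effective field of 4200 A/m where the loops gave 1550 A/m. They also found a hysteretic resonance frequency, and suggested a link with the asymmetry of the loop. The usual explanation of the excess field is a rotatable anisotropy [3]. Stiles and McMichael [4], whose work is the closest to ours, obtained both this anisotropy and the rotational hysteresis from an assumed population of switching AF grains. Later models use a rotatable term with an adjustable strength [5] and relaxation time [6,7], and recent device work still quotes distinct static and dynamic anisotropy fields [8]. Hysteretic resonance has been observed in another bilayer [9] and calculated for a planar AF wall [10]. To our knowledge, no relation has been given between the history dependence of the resonance and that of the static response which does not involve the unknown grain distribution. We derive such relations here.

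## II. THEORETICAL PROCEDURE

The F layer is uniformly magnetized along an in-plane unit vector $\mathbf m$, whose angle $\varphi$ is counted continuously. A field $H\ll M_s$ is applied at the angle $\psi$. Energies are divided by $\mu_0M_s$ times the F volume, so that they are expressed as fields. The total energy is $-H\cos(\psi-\varphi)+E$, where $E$ contains the $\pi$-periodic anisotropy of the F layer and the energies of the grains. The torque and the stiffness are

$$
T=\partial E/\partial\varphi,\qquad S=\partial^2E/\partial\varphi^2, \tag{1}
$$

with the derivatives taken at fixed grain states. A static measurement gives $T$ through the equilibrium condition $H\sin(\psi-\varphi)=T$.

We assume that a weak microwave field deforms the grains adiabatically and does not switch them. Their out-of-plane fields are neglected in comparison with $M_s$. For an in-plane excitation perpendicular to $\mathbf m$, the linearized LL equation with Gilbert damping $\alpha$ gives the usual expressions

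$$
\mu=1+\frac{M_s(H_{\rm eff}+M_s+i\alpha\Omega)}{(H_{\rm eff}+i\alpha\Omega)(H_{\rm eff}+M_s+i\alpha\Omega)-\Omega^2}, \tag{2}
$$

$$
f_{\rm res}=\frac{\mu_0\gamma}{2\pi}\sqrt{H_{\rm eff}(H_{\rm eff}+M_s)},\qquad H_{\rm eff}=H\cos(\psi-\varphi)+S, \tag{3}
$$

where $\Omega=2\pi f/\mu_0\gamma$. A permeability spectrum therefore measures $S$.

Each grain has an easy axis $\mathbf n$, not necessarily in the film plane, and two states exchanged by time reversal. In the partial-wall model [4,11] its energy is the minimum of $-J\,\mathbf m\cdot\mathbf l\mp(\sigma/2)\,\mathbf n\cdot\mathbf l$ over the direction $\mathbf l$ of its interface spins:

$$
e=-\frac{\sigma}{2}\sqrt{1+2\rho u+\rho^2},\qquad u=\pm\,\mathbf m\cdot\mathbf n,\qquad \rho=\frac{2J}{\sigma}. \tag{4}
$$

Here $J$ is the interface coupling and $\sigma$ the wall energy. The grain switches when $u$ falls to a threshold $-u_c<0$, and is called stable if this never happens. The quantities $J$, $\sigma$, $\mathbf n$ and $u_c$ may vary from grain to grain with any correlations.

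The two states are degenerate at the angles $c$, spaced by $\pi$, where $\mathbf m\perp\mathbf n$. Around each of them a switchable grain is bistable in a *window* $(c-r,c+r)$, with $0<r<\pi/2$. We call *advanced* the state favored for $\varphi>c$, and *retarded* the other. Inside a window the grain is advanced if $\varphi$ last entered from the right, and retarded if it last entered from the left. Outside its windows its state is fixed by $\varphi$.

Let $q(x)$ be the retarded energy minus the advanced energy at $x=\varphi-c$. Equation (4) gives

$$
q(x)=C\left(\sqrt{1+\lambda\sin x}-\sqrt{1-\lambda\sin x}\right),\qquad \lambda=\frac{2\rho\,n_\parallel}{1+\rho^2}\le1, \tag{5}
$$

where $C=(\sigma/2)\sqrt{1+\rho^2}$ and $n_\parallel$ is the length of the in-plane part of $\mathbf n$. Every switch dissipates $q(r)$. It changes $T$ by $-q'(r)$ at a right edge and by $+q'(r)$ at a left edge. If $T_+$ and $S_+$ are the values in steady forward rotation, then after any history

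$$
T=T_+(\varphi)-\sum q'(\varphi-c),\qquad S=S_+(\varphi)-\sum q''(\varphi-c). \tag{6}
$$

The sums run over the advanced windows containing $\varphi$.

We adapt to rotation the reversal curves of Preisach analysis [12,13]. In a field large enough to control $\varphi$, the magnetization is turned forward through at least one revolution, up to an angle $a$, and then turned back. The values on the return path are written $T_a(\varphi)$ and $S_a(\varphi)$.

## III. RESULTS AND DISCUSSION

The internal structure of a grain will enter only through the ratio $p=-q''/q$. To compute it, note that $y_\pm=\sqrt{1\pm\lambda\sin x}$ both satisfy $y''=-y/4+(1-\lambda^2)/(4y^3)$. With $\eta=y_+y_-=\sqrt{1-\lambda^2\sin^2x}$, one has $y_+^3-y_-^3=(y_+-y_-)(2+\eta)$, and hence

$$
p=\frac14+\frac{(1-\lambda^2)(2+\eta)}{4\eta^3}. \tag{7}
$$

This is monotonic in $\eta$, which lies between $\sqrt{1-\lambda^2}$ and 1. If all grains have $\lambda\le\Lambda$, it follows that $\nu_0^2\le p\le\nu_1^2$, with

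$$
\nu_0^2=1-\frac34\Lambda^2,\qquad \nu_1^2=\frac12+\frac{1}{2\sqrt{1-\Lambda^2}}. \tag{8}
$$

Thus $p\ge1/4$ for every coupling. In both limits $\rho\to0$ (rigid grains) and $\rho\to\infty$ (interface spins locked to the F layer), $q\propto\sin x$ and $p=1$. We call these limits the sinusoidal case. They are approached quickly: any mixture of grains with $\rho\le0.2$ or $\rho\ge5$ has $0.88<p<1.05$.

Consider now two reversal curves with turning points $a_1<a_2$, and an angle $b$ with $a_1-\pi<b\le a_1$. Let $A$ be the area between the torque curves up to $b$, and $B$ the corresponding area for the stiffness:

$$
A=\int_{a_1-\pi}^{b}(T_{a_1}-T_{a_2})\,d\varphi,\qquad B=\int_{a_1-\pi}^{b}(S_{a_1}-S_{a_2})\,d\varphi. \tag{9}
$$

Our main result is that, for every distribution of grains, $A\ge0$ and

$$
\boxed{\;\nu_0\tan\frac{\nu_0(a_1-b)}{2}\;A\;\le\;B\;\le\;\nu_1\tan\frac{\nu_1(a_2-b)}{2}\;A\;} \tag{10}
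$$

Each inequality holds whenever the argument of its tangent is below $\pi/2$. The result is not restricted to Eq. (4). It holds for any grains for which, on $[-r,r]$, $q$ is odd and twice continuously differentiable, $q'>0$, and $0<\nu_0^2\le p\le\nu_1^2$.

To prove it, observe that on the curve $a$ a window containing $\varphi$ is advanced exactly when $c+r\le a$. The two curves therefore differ only through the windows with $a_1<c+r\le a_2$. The F anisotropy and the stable grains cancel. Integrating Eq. (6) from the left edge of each window gives

$$
A=\sum\,[q(x)+q(r)],\qquad B=\sum\,[q'(x)-q'(r)],\qquad x=b-c, \tag{11}
$$

where only windows with $c-r<b$ contribute. For each of them $|x|<r$ and $a_1-b<r-x\le a_2-b$, and the term in $A$ is positive. It is thus enough to show that

$$
\nu_0\tan\frac{\nu_0(r-x)}2\le\Phi\le\nu_1\tan\frac{\nu_1(r-x)}2,\qquad \Phi=\frac{q'(x)-q'(r)}{q(x)+q(r)}. \tag{12}
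$$

For $\nu>0$, introduce Prüfer variables [14] by $\nu q=R\sin\chi$ and $q'=R\cos\chi$, with $R>0$ and $|\chi|<\pi/2$. Then $R$ is even, $\chi$ is odd, and

$$
\chi'=\nu\cos^2\chi+\frac p\nu\sin^2\chi,\qquad (R^2)'=2(\nu^2-p)\,qq'. \tag{13}
$$

With $z=R(x)/R(r)$,

$$
\Phi=\nu\,\frac{z\cos\chi(x)-\cos\chi(r)}{z\sin\chi(x)+\sin\chi(r)}. \tag{14}
$$

Since $\chi$ increases, $|\chi(x)|<\chi(r)$. The denominator is positive at the actual value of $z$ and at $z=1$, hence also between them. The derivative of the right-hand side with respect to $z$ has the sign of $\sin[\chi(x)+\chi(r)]$, which is positive. At $z=1$ the right-hand side equals $\nu\tan\{[\chi(r)-\chi(x)]/2\}$.

For $\nu=\nu_0$, Eq. (13) gives $z\ge1$ and $\chi'\ge\nu_0$, which yields the lower bound in Eq. (12). For $\nu=\nu_1$ it gives $z\le1$ and $\chi'\le\nu_1$, which yields the upper bound. This proves Eq. (10).

Neither bound can be improved for given $\nu_0$ and $\nu_1$, because $q\propto\sin\nu x$ gives $\Phi=\nu\tan[\nu(r-x)/2]$. In particular, all partial-wall ensembles obey $B\ge\frac12\tan[(a_1-b)/4]\,A$. This bound is sharp too, since $q\propto\sin(x/2)$ at $\lambda=1$.

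We next pass to a continuous population. Let $Q_{a\beta}(x)\,da\,d\beta$ be the sum of $q(x)$ over the windows with right edge in $da$ and left edge in $d\beta$. We assume that $Q$, $Q'$ and $Q''$ are continuous in all variables. The measurable quantities $t(a,b)=-\partial_aT_a(b)$ and $s(a,b)=-\partial_aS_a(b)$ are then given by

$$
t+is=\int_{a-\pi}^{b}(Q'_{a\beta}+iQ''_{a\beta})\Big(b-\frac{a+\beta}2\Big)\,d\beta. \tag{15}
$$

In forward rotation, the torque released per radian is $t(a,a)$. The energy lost per radian is $\ell(a)=\int Q_{a\beta}(r)\,d\beta$, where $r=(a-\beta)/2$. The balances of torque and energy read

$$
\frac{dT_+}{da}=S_+(a)-t(a,a),\qquad \int_0^{2\pi}T_+\,da=\int_0^{2\pi}\ell\,da. \tag{16}
$$

These balances express the known mechanism of Ref. [4]. They also have counterparts in vortex pinning, where force jumps set the ac response and energy jumps set the critical current [15].

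In the sinusoidal case, letting $a_2\to a_1=a$ in Eq. (10) gives the identity

$$
\int_{a-\pi}^{b}s(a,\varphi)\,d\varphi=\tan\theta\int_{a-\pi}^{b}t(a,\varphi)\,d\varphi,\qquad \theta=\frac{a-b}{2}. \tag{17}
$$

It contains no material parameter. Solving for either integral and differentiating with respect to $b$, we obtain for $0<\theta<\pi/2$

$$
s(a,b)=t(a,b)\tan\theta-\frac{1}{2\cos^2\theta}\int_{a-\pi}^{b}t(a,\varphi)\,d\varphi, \tag{18}
$$

$$
t(a,b)=s(a,b)\cot\theta+\frac{1}{2\sin^2\theta}\int_{a-\pi}^{b}s(a,\varphi)\,d\varphi. \tag{19}
$$

The grains that switch back between $a$ and $b$ have both edges in $[b,a]$, so their weight is of order $(a-b)^2$. The initial slope of a torque reversal curve is therefore $S_+$, and

$$
S_a(b)=\left.\frac{\partial T_b(\varphi)}{\partial\varphi}\right|_{\varphi=b}-\int_b^a s(a',b)\,da'. \tag{20}
$$

Equations (3), (18) and (20) give the resonance frequency along every reversal curve from static data alone. The effective field that was fitted in Ref. [2] thus becomes a prediction, together with its history dependence. Conversely, resonance data give $t$ by Eq. (19), and $\ell(a)=-s(a,a)$ because $Q''=-Q$. They then give $T_+$ by Eq. (16), and finally $T_a(b)=T_+(b)-\int_b^a t(a',b)\,da'$.

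There is no further identity between $t$ and $s$. Indeed, with $Q_{a\beta}=P(a,\beta)\sin x$, Eq. (15) integrates to

$$
\int_{a-\pi}^b(t+is)\,d\varphi=e^{i\theta}G,\qquad G=2\int_{a-\pi}^{b}P(a,\beta)\sin\frac{b-\beta}{2}\,d\beta. \tag{21}
$$

Equation (17) says that $G$ is real. This $G$ is the unique solution of $\partial_b^2G+G/4=P(a,b)$ with $G=\partial_bG=0$ at $b=a-\pi$. Hence any real $G$ with these initial values is produced by some population, provided $\partial_b^2G+G/4$ is continuous, non-negative and invariant under a common shift of $a$ and $b$ by $\pi$. Once $P$ has been obtained in this way, Eq. (6) gives $T$ and $S$ for every history.

For intermediate couplings, the resonance still measures the loss. When the rotation is reversed at $a$, the return curve of the stiffness leaves the forward curve with a difference of slopes

$$
k(a)=\lim_{b\uparrow a}\frac{S_a(b)-S_+(b)}{a-b}=-s(a,a)=-\int Q''_{a\beta}(r)\,d\beta. \tag{22}
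$$

Since $-q''(r)=p\,q(r)$, we have $\nu_0^2\ell\le k\le\nu_1^2\ell$. Moreover, $\int_{-r}^r(r-x)q''\,dx=2q(r)-2rq'(r)\le2q(r)$. Summing this over the windows with right edge $a$, and using $p\ge1/4$, we find for all couplings

$$
\frac12\int_{a-\pi}^{a}(a-b)\,s(a,b)\,db\;\le\;\ell(a)\;\le\;4k(a). \tag{23}
$$

The constant 4 is attained at $\lambda=1$.

Equation (23) shows that the resonance at a given magnetization direction is hysteretic if and only if the grains dissipate. Loop asymmetry, invoked in Ref. [2], is not required: an isotropic population of switchable grains has $k>0$ and no preferred direction. The shape of the hysteresis is also constrained. In a periodic back-and-forth rotation, each window switches equally often in both senses, so the torque jumps cancel. Since $dT=S\,d\varphi$ between jumps, $\oint S\,d\varphi=0$. The two branches of $S(\varphi)$ must therefore cross, and their lobes have zero total signed area.

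A second reversal removes the need for any knowledge of the couplings. We claim that two partial-wall ensembles, with $\lambda<1$ for almost all grains, have the same static torque for every history if they have the same $S$ for all histories with at most two reversals.

To see this, turn forward to $a$, back to $b>a-\pi$, and forward again to $\varphi\in(b,a)$. A window containing $\varphi$ is now advanced exactly when $c+r\le a$ and $c-r<b$. By Eq. (6), the stiffness $S_{ab}(\varphi)$ on this path satisfies

$$
-\partial_a\partial_bS_{ab}(\varphi)=Q''_{ab}\Big(\varphi-\frac{a+b}{2}\Big). \tag{24}
$$

Thus $Q''_{ab}$ is known inside its window. By Eq. (5), each $q$ is a power series in $\sin x$ with non-negative coefficients, and $C\lambda\sin r\le q(r)\le q(\pi/2)\le\sqrt2\,C\lambda$. The weights $C\lambda$ that make up $Q_{ab}$ therefore have a finite sum. Consequently $Q_{ab}$ extends analytically to $|x|<\pi/2$, and Eq. (24) fixes $Q''_{ab}$ on this whole interval.

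Next, $0\le q'\le\sqrt2\,C\lambda$, and $q'(\pi/2)=0$ when $\lambda<1$. Dominated convergence gives $Q'_{ab}(x)\to0$ as $x\to\pi/2$. Together with $Q_{ab}(0)=0$, this fixes $Q_{ab}$. Equations (15) and (16) then fix $T_+$, and Eq. (6) fixes $T$ for every history, as claimed. The argument uses analytic continuation, so it establishes uniqueness but not stability. For noisy data the appropriate statement is Eq. (10), which involves only areas.

That statement also tolerates a thermal spread of the thresholds. Take the sinusoidal case, and suppose that each transition occurs at random within $\varepsilon$ of its window edge, at a rate depending only on $\varphi$. Suppose also that these bands do not overlap for any grain, and that both curves are run at the same speed. Choose $b\le a_1-2\varepsilon$.

On average, only windows with $a_1-\varepsilon<c+r<a_2+\varepsilon$ distinguish the two curves. They do so with non-negative weight, because the longer excursion includes the whole exposure of the shorter one. A grain that switches back at $\beta<b$ contributes to $A+iB$ a positive multiple of

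$$
\int_\beta^be^{-i(\varphi-c)}d\varphi=2\sin\frac{b-\beta}{2}\;e^{i[c-(b+\beta)/2]}. \tag{25}
$$

Since $|\beta-(c-r)|\le\varepsilon$, the phase lies between $(a_1-b)/2-\varepsilon$ and $(a_2-b)/2+\varepsilon$. Equation (10) therefore holds for the mean curves with these two angles as the arguments of the tangents.

We turn finally to field sweeps. Differentiating the equilibrium condition at fixed $\psi$ gives

$$
\sin(\psi-\varphi)\,\frac{dH}{d\varphi}=H_{\rm eff}-D, \tag{26}
$$

where $D\ge0$ is the torque released per radian on the branch considered. It is the local form of the rotatable anisotropy [3,4]. The hard-axis slope measures $H_{\rm eff}-D$, whereas the spectrum measures $H_{\rm eff}$. Where a rotating branch becomes unstable, $dH/d\varphi=0$ and $H_{\rm eff}=D$, so the frequency need not vanish.

For the sample of Ref. [2], the first comparison gives $D\simeq2.65$ kA/m. The reported frequency minima near the coercive fields, 1.83 and 1.89 GHz, give 3.1 and 3.3 kA/m, with $M_s=800$ kA/m and an assumed Landé factor of 2.1. The similarity of these values is consistent with the grain picture. It is only indicative, since $D$ depends on the branch and the reversal of that sample may involve domains.

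The exchange fields obtained from loops and from resonance, compared for a single planar wall in Ref. [16], can be related for a whole ensemble. Take $\psi=0$ and a periodic loop between saturated states, with monotonic and continuous rotation on each branch. Define $H_{\rm ex}^{\rm loop}$ as minus the mean of $H$ over both branches, weighted uniformly in $\cos\varphi$. Define $H_{\rm ex}^{\rm res}=[S(0)-S(\pi)]/2$ at the two ends of the same loop. The same grains switch on both branches, so the two losses are equal. Since $H\,d(\cos\varphi)=T\,d\varphi$, the energy balance gives $H_{\rm ex}^{\rm loop}=[E(\pi)-E(0)]/2$.

By time reversal, a grain that switches contributes to neither field. A grain that keeps its state contributes $\Delta e=\pm q(c)$ to $E(\pi)-E(0)$, and $p\,\Delta e$ to $S(0)-S(\pi)$. In the sinusoidal case the two exchange fields are therefore equal for any texture, however large the rotatable anisotropy.

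For general couplings, suppose that field cooling has set all stable grains ($\Delta e\ge0$), and that the switchable grains are distributed symmetrically about the field axis. Those which keep their state then cancel in pairs $\pm c$, and

$$
\nu_0^2\,H_{\rm ex}^{\rm loop}\le H_{\rm ex}^{\rm res}\le\nu_1^2\,H_{\rm ex}^{\rm loop}. \tag{27}
$$

## IV. CONCLUSION

For a uniform F layer on independent two-state grains, the hysteresis of the resonance and the static hysteresis are tied by the sharp inequalities (10), whatever the grain distribution. In the weak and strong coupling limits, each is an explicit transform of the other, so the effective field in the LL permeability need not be fitted. For unknown partial-wall couplings, the resonance bounds the rotational loss and, with two reversals, determines the static torque.

The theory does not cover F domains, interacting grains or nearly superparamagnetic grains, and it leaves the damping as a parameter. No measurements or simulations are reported here, and the data of Ref. [2] do not test Eq. (10). Two rotational reversal curves, each recorded by torque and by resonance, would be enough for a test.
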